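# Cross-Validation Equilibrium in Large Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether players who form beliefs by cross-validated model selection reach rational expectations as their samples grow. Spiegler and Waizmann (2026) show that they do when the type space is a fixed finite set. We let players also observe many payoff-irrelevant covariates, and find that the conclusion fails even though each learning procedure is consistent. We characterize the outcomes that survive in large samples: players best-reply to noisy forecasts that are calibrated and at least as accurate as the best forecast based on their type. For games with linear best replies we obtain a sharp threshold. All equilibria converge to Nash equilibrium, in every environment, if and only if an index of strategic feedback is at most one half. At every feedback level between one half and one, there is an environment with a unique, globally stable Nash equilibrium to which no sequence of cross-validation equilibria converges. Combining models instead of selecting one restores convergence at all feedback levels below one.

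## 1 Introduction

Firms, lenders and traders increasingly act on forecasts produced by machine learning (ML). The data behind these forecasts contain many observations and many covariates per observation. They are also endogenous, because they record the behavior of other people who rely on similar forecasts.

Our question is whether more data brings such players to rational expectations. Spiegler and Waizmann (2026), henceforth SW, provide the framework. In their *Cross-Validation Equilibrium* (CVE), each player's ML agent receives a noisy sample of equilibrium play and selects the partition of types that predicts best out of sample. The player best-replies to the resulting forecast. SW show that CVE converges to Nash equilibrium as the noise vanishes, provided that types are finite and the finest partition is feasible. This suggests that the effects of ML on strategic behavior are small-sample effects.

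With many covariates, however, the model space is never exhausted. An ML agent will eventually learn any fixed pattern of behavior, but the pattern it faces is produced by other ML agents and can change with the sample size.

For an example, take SW's team-effort game, where the efficient forecast uses only a binary state. Suppose that the data also contain a detailed code, such as a postal code, which is correlated with the state and has no other relevance. If one player bases her forecast on the code, her effort depends on it. The code can then predict her effort better than the state does. Her partner could use both variables, but this doubles the number of estimated parameters, and validation rejects the larger model. More data removes this equilibrium only to create another, based on a more detailed code.

We give three main results.

1. **What survives in large samples.** For all games with compact action sets, Theorem 1 characterizes the large-sample outcomes by three conditions that refer neither to samples nor to models. Some of these outcomes are not rationalizable.
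2. **When Nash equilibrium is guaranteed.** For games with linear best replies on an arbitrary connected network, Theorem 2 shows that convergence is guaranteed exactly when an index of feedback is at most $1/2$. Below $1/2$, endogenous data are as good as exogenous data, up to a constant factor, at every sample size.
3. **Equilibrium selection is no remedy.** For every feedback level in $(1/2,1)$, Theorem 3 gives an environment in which *every* CVE stays far from Nash equilibrium along a sequence of growing samples.

All the negative results hold for ordinary best-subset variable selection. We also compute the exact range of large-sample behavior in the team-effort game, and show that combining models moves the guarantee from $1/2$ to $1$.

Section 2 sets up the model, Section 3 states the general results, and Section 4 applies them. Section 5 discusses earlier work. The Appendix contains the proofs.

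## 2 The Model

The base game follows SW. There are $N\ge2$ players, a finite state space $\Theta$, finite type sets $T_i$, and a prior $\mu$ under which every type has positive probability. Player $i$'s payoff $u_i(a_i,t_i,x_i)$ is affine in a scalar outcome $x_i=f_i(\theta,a_{-i})$. We consider two classes of games.

*Compact games.* Each action set $A_i$ is a compact metric space, and $f_i,u_i$ are continuous. This includes all finite games.

*Linear games.* Here $A_i=\mathbb R$, $u_i=a_ix_i-a_i^2/2$, and
$$x_i=\phi_i(\theta)+\sum_j b_{ij}a_j ,$$
where the interaction matrix $B=(b_{ij})$ has zero diagonal. A player's best reply equals her forecast of $x_i$. After a change of variables, this covers SW's quadratic-payoff games, beauty contests and linear-quadratic network games.

We add public *covariates* $\omega$, a sequence of i.i.d. uniform variables on $[0,1]$ that is independent of $(\theta,t)$. Player $i$ observes $s_i=(t_i,\omega)$. For rational players, $\omega$ is only a public randomization device. We keep the symbol $\mu$ for the extended prior and write $\|\cdot\|$ for the $L^2$ norm.

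A *model* $\Pi$ is a finite measurable partition of the space of $s_i$, with null cells ignored. It has $|\Pi|$ cells, and $\Pi g$ denotes the conditional expectation of $g$ given the cell.

**Definition 1.** A *library* for player $i$ is an increasing sequence of nonempty finite sets of models $\mathcal P_i^n$ such that

- $\min_{\Pi\in\mathcal P_i^n}\|g-\Pi g\|\to0$ for every square-integrable $g(s_i)$, and
- $n^{-1}\log|\mathcal P_i^n|\to0$.

It is a *variable-selection library* if there is a list of finite-valued variables that generates $s_i$, and $\mathcal P_i^n$ consists of the partitions generated by the subsets of the first $k(n)$ variables, where $k(n)\uparrow\infty$ and $k(n)/n\to0$.

Given the opponents' behavior, the *target* of player $i$'s ML agent is $\bar x_i=\mathbb E[x_i\mid s_i]$. Its training sample has size $n$ and is described by a Gaussian white noise $W_i$ with $\operatorname{Var}W_i(M)=\mu(M)$. The $W_i$ are independent of each other and of $(\theta,t,\omega)$. The sample average on a cell $M$ is
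$$\mathbb E[\bar x_i\mid M]+\frac{W_i(M)}{\sqrt n\,\mu(M)} .$$
Its standard error is $(n\mu(M))^{-1/2}$. On a finite set of equally likely types, this is the Gaussian specification of SW.

A model forecasts the sample average on each cell. Up to a constant, its expected out-of-sample squared error is
$$L_i(\Pi)=\|\bar x_i-\Pi\bar x_i\|^2+\frac1n\sum_{M\in\Pi}\frac{W_i(M)^2}{\mu(M)}. \tag{1}$$
We call the first term the *bias*. The second is distributed as $\chi^2_{|\Pi|}/n$.

A player's behavior specifies a model $\Pi_i\in\mathcal P_i^n$ and a map from $s_i$ to actions, as measurable functions of her sample and of a private randomization. Let $y_i$ be her realized forecast and $a_i$ her realized action.

**Definition 2.** A behavior profile is an *$\eta$-CVE* at sample size $n$ if, for every $i$,
$$\mathbb E\Big[L_i(\Pi_i)-\min_{\Pi\in\mathcal P_i^n}L_i(\Pi)\Big]\le\eta,\qquad \mathbb E\Big[\max_{a}u_i(a,t_i,y_i)-u_i(a_i,t_i,y_i)\Big]\le\eta .$$
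A *CVE* is a $0$-CVE. The *outcome* is the distribution of $(\theta,t,a)$.

**An illustrative example.** Two players commonly observe an equally likely $\theta=\pm1$, and
$$x_i=(1-\beta)\theta+\beta a_j . \tag{2}$$
This is SW's team-effort game, with $a_i$ standing for $i$'s forecast of her partner's effort and $x_i$ for that effort. Let $\beta=0.9$. In the unique Nash equilibrium, effort equals $\theta$.

The list of variables contains $\theta$, irrelevant binary variables, and increasingly detailed codes. Each code consists of a sign $c$, which agrees with $\theta$ with probability $3/4$, and an irrelevant label. At sample size $n$, the most detailed available code takes about $n/50$ values.

If the partner uses this code alone, her mean forecast is $\mathbb E[\theta\mid c]=c/2$, and the target is $0.1\,\theta+0.45\,c$. For large $n$ the losses are as follows.

| Model | Bias | Noise | Total |
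|---|---|---|---|
| $\theta$ | 0.152 | 0 | 0.152 |
| code | 0.0075 | 0.02 | 0.0275 |
| $\theta$ and code | 0 | 0.04 | 0.04 |

The code wins. Lemma 5 turns this calculation into an exact CVE for every large $n$. The sensitivity of effort to the state, $\mathbb E[\theta x_i]$, converges to $0.325$ instead of $1$.

**Discussion.** The first condition in Definition 1 makes every ML agent consistent: against fixed behavior, its expected loss tends to zero. Any failure of rational expectations is therefore due to endogeneity. The second condition is the usual requirement for comparing models reliably on $n$ validation observations.

Like SW, we average over the validation noise. The tolerance $\eta$ accommodates imperfect validation and imperfect best replies. It appears only in Theorem 1; all other results concern exact CVE.

## 3 General Results

We begin with the outcomes that can arise in large samples.

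**Definition 3.** A distribution $p$ of $(\theta,t,a)$ is a *validated outcome* if it can be generated as follows. A correlation device $\xi$, independent of $(\theta,t)$, assigns to each type a mean $m_i(t_i,\xi)$ and a standard error $\tau_i(t_i,\xi)\ge0$. Given $(\theta,t,\xi)$, the pairs $(y_i,a_i)$ are drawn independently across players from laws $\nu_i(t_i,\xi)$ under which $y_i\sim N(m_i,\tau_i^2)$. For every $i$:

- **(BR)** $a_i$ maximizes $u_i(\cdot,t_i,y_i)$ almost surely;
- **(Cal)** $\mathbb E[x_i\mid m_i,\tau_i]=m_i$;
- **(Val)** $\mathbb E(y_i-x_i)^2\le\mathbb E\big(x_i-\mathbb E[x_i\mid t_i]\big)^2$.

**Theorem 1.** *In a compact game, the following are equivalent.*

1. *$p$ is a validated outcome.*
2. *For every $\eta>0$ there are libraries that admit, for infinitely many $n$, an $\eta$-CVE whose outcome is within Prokhorov distance $\eta$ of $p$.*
3. *For every $\eta>0$ there are variable-selection libraries that admit, for all large $n$, an $\eta$-CVE whose outcome is exactly $p$.*

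*In particular, for any libraries, every limit of CVE outcomes is a validated outcome.*

Large samples thus impose two restrictions on beliefs. Forecasts are calibrated up to Gaussian noise, and they are at least as accurate as the best forecast based on the player's type.

Two features of rational expectations are missing. The noise need not vanish, because the selected model can grow as fast as the sample. Moreover, calibration need not hold conditional on $t_i$. A player can ignore her own payoff-relevant information, as long as she makes up the lost accuracy by tracking her opponents' mistakes.

For instance, restrict actions in (2) to $[-1,1]$. Only $a_i=\theta$ is rationalizable. Yet for $\beta=0.9$, the profile $a_i=c/2$ from the example is a validated outcome with $\tau_i=0$.

We now ask when these effects are impossible. For linear games, assume that $B$ is irreducible, so the network is strongly connected. Assume also that $I-B$ is invertible, so complete-information games have a unique Nash equilibrium. Define the *feedback index*
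$$\kappa(B)=\min_{w\gg0}\ \max_{v\ne0}\ \frac{\sum_iw_iv_i(Bv)_i}{\sum_iw_iv_i^2}.$$
The inequality $\kappa(B)<1$ is Rosen's (1965) diagonal strict concavity. It implies a unique Bayesian Nash equilibrium $a^*$, which does not depend on $\omega$. It is standard that $\kappa(B)$ is the largest eigenvalue when $B$ is symmetric, and the spectral radius when $B$ is nonnegative. In (2), $\kappa=\beta$.

Let
$$r_i(n)^2=\min_{\Pi\in\mathcal P_i^n}\Big\{\|a_i^*-\Pi a_i^*\|^2+\frac{|\Pi|}{n}\Big\}.$$
This is the expected loss of the best fixed model when the data come exogenously from Nash play.

**Theorem 2.** *Fix an interaction matrix $B$ as above.*

*(a) Suppose $\kappa(B)\le1/2$. For every prior, every $\phi$ and all libraries, a CVE exists at each $n$, and every sequence of CVE satisfies $\mathbb E(a_i-a_i^*)^2\to0$ for all $i$. If $\kappa(B)<1/2$, then every CVE at every $n$ satisfies*
$$\sum_i\mathbb E(a_i-a_i^*)^2\le C\sum_ir_i(n)^2,$$
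*where $C$ depends only on $B$.*

*(b) Suppose $\kappa(B)>1/2$. There are a complete-information game with interaction matrix $B$, variable-selection libraries, and CVE for all large $n$, such that $\liminf_n\mathbb E(a_i-a_i^*)^2>0$ for every $i$.*

The threshold comes from the logic of selection. Suppose that play deviates from Nash equilibrium by a vector $v$ that is unrelated to fundamentals. Player $i$'s target then moves by $(Bv)_i$. A model that reproduces her own deviation misses by $(Bv)_i-v_i$, whereas the Nash model misses by $(Bv)_i$. The first wins when
$$\mathbb E\,v_i^2<2\,\mathbb E\,v_i(Bv)_i .$$
A mistake therefore survives if the game returns more than half of it. A duality argument shows that such a $v$ exists for all players at once exactly when $\kappa(B)>1/2$. The proof of (b) then builds variables that make these mistakes calibrated and too expensive to correct.

## 4 Applications

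### 4.1 Team Effort

In game (2), let $R=\frac12\sum_i\mathbb E[\theta x_i]$ be the average sensitivity of effort to the state. It equals $1$ in Nash equilibrium, and $1-\beta$ when both ML agents ignore all variables.

**Proposition 1.** *Let $\beta\in(1/2,1)$. For any libraries and any sequence of CVE, all limit points of $R$ lie in $[(1-\beta)/\beta,\,1]$. Every interior point of this interval is attained with variable-selection libraries.*

When complementarities are strong, the lower bound is close to $1-\beta$. Unlimited data and a correct model in the library then guarantee almost no improvement over using no model.

### 4.2 Contagion in a Ring

In the illustrative example the state is itself a listed variable, and one might hope that players coordinate on using it. We now show that there may be no good equilibrium to coordinate on.

Place $N$ players on a ring. They commonly observe an equally likely $\theta=\pm1$, and
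$$x_i=(1-\beta)\theta+\beta a_{i-1},\qquad \beta\in(1/2,1).$$
Here $\kappa=\beta$. Best replies are a contraction, and in the unique Nash equilibrium $\mathbb E[\theta a_i]=1$.

**Theorem 3.** *For every $c>\frac{1-\beta}{\beta}+\frac2N$, there are variable-selection libraries and sample sizes $n_k\to\infty$ with the following property. CVE exist, and in every CVE at sample size $n_k$, some player has $\mathbb E[\theta a_i]\le c$.*

*Hence, if $N>2\beta/(2\beta-1)$, there are such libraries for which no sequence of CVE converges to Nash equilibrium.*

Three players suffice when $\beta>3/4$, and a long enough ring suffices for every $\beta>1/2$.

In the construction, the listed variables measure $\theta$ with arbitrarily high accuracy, but each misses it on some set of cases. Neighbors have slightly different measurements. A player's best model is the one that misses slightly more cases than her predecessor's. Errors therefore grow as they travel around the ring, until they are large.

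### 4.3 Combining Models

Suppose that each ML agent reports the convex combination of its fitted forecasts that minimizes the out-of-sample error. This procedure is known as *stacking* (Breiman, 1996). Define equilibrium as before, with exact optimization.

**Proposition 2.** *Consider a linear game with $\kappa(B)<1$ and arbitrary libraries. Under stacking, an equilibrium exists at every $n$, and every sequence of equilibria converges to $a^*$ in $L^2$.*

A stacking agent moves toward a second model whenever a small step in that direction helps. It does not require that model to win outright, and this removes the factor of two. Selection and stacking are both consistent on exogenous data, but they have different equilibrium consequences when $1/2<\kappa(B)<1$.

## 5 Related Literature

The equilibrium concept and the team-effort game are due to SW, who build on Jehiel (2005). Our noise specification follows the representative-sampling approach of Danenberg and Spiegler (2025). We also use SW's observation that sampling noise remains unbiased after model selection. Their limit theorem fixes a finite type space, and Theorem 1 is its counterpart for rich covariates.

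Several papers endogenize predictive models using noiseless data. Jehiel and Weber (2025) fix the number of cells and show that partitions can be self-attractive, a force that also operates in our example. Spiegler (2026) imposes a cost per cell, and Ellis, Piccione and Zhang (2026) restrict beliefs to Chow–Liu trees. In those papers the limit on complexity is permanent. Here every fixed pattern is eventually learned.

In macroeconomics, Branch and Evans (2006, 2007) study equilibrium choice among underparameterized models. Evans, Honkapohja, Sargent and Williams (2013) and Cho and Kasa (2017) study scalar economies with two competing forecasting models, in which feedback above one half can make the nonrational model self-confirming. The number one half is thus already present in their work. Theorem 2 identifies the corresponding condition on an arbitrary network, and proves it necessary and sufficient across all information structures and libraries.

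Foster and Vohra (1997) link calibrated forecasts to correlated equilibrium. Condition (Val) is related to the benchmark comparisons of Foster and Hart (2023). Being an ex ante comparison, it also resembles coarse correlated equilibrium (Moulin and Vial, 1978). Lemma 3 adapts the duality for diagonal stability of Barker, Berman and Plemmons (1978), and the unraveling in Theorem 3 is in the spirit of Rubinstein (1989).

## Appendix: Proofs

Given a behavior profile, let $m_i=(\Pi_i\bar x_i)(s_i)$, and let $\tau_i$ be the standard error of the cell of $\Pi_i$ that contains $s_i$.

### A.1 Calibration and validation

**Lemma 1.** *Every $\eta$-CVE satisfies $\mathbb E[x_i\mid m_i,\tau_i]=m_i$. For every $\Pi\in\mathcal P_i^n$ and every square-integrable $g(s_i)$,*
$$\mathbb E(y_i-x_i)^2\le\mathbb E(\Pi g-x_i)^2+|\Pi|/n+\eta. \tag{3}$$
*Moreover, there is a sequence $\delta_n\to0$, depending only on the prior and the libraries, such that*
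$$\mathbb E(y_i-x_i)^2\le\mathbb E\big(x_i-\mathbb E[x_i\mid t_i]\big)^2+\delta_n(1+\mathbb Ex_i^2)+\eta. \tag{4}$$

*Proof.* The pair $(x_i,s_i)$ is independent of player $i$'s sample and randomization. Given these, $m_i$ and $\tau_i$ are constant on each cell, and $m_i$ is the mean of $x_i$ there. This gives calibration.

The same independence gives $\mathbb E(y_i-x_i)^2=\mathbb EL_i(\Pi_i)+\|x_i-\bar x_i\|^2$. Since $\mathbb EL_i(\Pi)\le\|\bar x_i-\Pi g\|^2+|\Pi|/n$, we obtain (3).

On the compact unit sphere of functions of $t_i$, the continuous functions $g\mapsto\min_{\Pi\in\mathcal P_i^n}\{\|g-\Pi g\|+|\Pi|/n\}$ decrease to zero. By Dini's theorem they do so uniformly. Applying (3) to $g=\mathbb E[x_i\mid t_i]$ gives (4). ∎

### A.2 Proxy libraries

Let $\xi$ be uniform on $[0,1]$ and independent of $(\theta,t)$. Fix finite-valued variables $c_i=c_i(t_i,\xi)$, numbers $\hat\tau_i(c)>0$ for each value $c$, and an integer $J\ge2$. Put $\sigma_i^2=\mathbb E\,\hat\tau_i(c_i)^2$.

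Rename the covariates $\omega^0,\xi^1,\zeta^1,\xi^2,\zeta^2,\dots$, and let $c_i^k=c_i(t_i,\xi^k)$. The $k$th *proxy* is
$$Z_i^k=\big(c_i^k,\ \lceil K_i^k(c_i^k)\,\zeta^k\rceil\big),\qquad K_i^k(c)=\max\{J,\lceil k^2\hat\tau_i(c)^2\mu(c)\rceil\},$$
where $\mu(c)$ is the probability that $c_i=c$.

Let $U_i^0$ consist of $t_i$ and a base-$J$ digit of $\omega^0$. The digit may be dropped if $t_i$ takes at least $J$ values given each value of $c_i$. Enumerate all base-$J$ digits of all covariates as $U^1,U^2,\dots$, so that $U^l$ is a digit of $\omega^0$ or of some $\xi^j,\zeta^j$ with $j<l$.

At sample size $n$, set $k=\lfloor\sqrt n\rfloor$ and allow all subsets of $U_i^0,U^1,Z_i^1,\dots,U^k,Z_i^k$. This is a variable-selection library. Write $Z$ for the model generated by $Z_i^k$ alone. Then:

- $|Z|/n\to\sigma_i^2$, and the standard errors of $Z$ converge to $\hat\tau_i(c)$;
- a model containing $Z_i^k$ and any other variable has at least $J|Z|$ cells;
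- a model without $Z_i^k$ does not depend on $(\xi^k,\zeta^k)$.

For a square-integrable function $x_i^\circ(t_i,\xi)$, define
$$D_i^c=\|x_i^\circ-\mathbb E[x_i^\circ\mid c_i]\|^2,\qquad D_i^t=\|x_i^\circ-\mathbb E[x_i^\circ\mid t_i]\|^2 .$$

**Lemma 2.** *For every $\epsilon>0$ there are $\delta>0$ and events, determined by $W_i$ and with probability tending to one, on which the following holds for every target with $\|\bar x_i-x_i^\circ(t_i,\xi^k)\|\le\delta$:*
$$L_i(Z)\le D_i^c+\sigma_i^2+\epsilon,\qquad L_i(\Pi)\ge\min\{D_i^t,J\sigma_i^2\}-\epsilon\quad\text{for all }\Pi\neq Z .$$

*Proof.* At the target $x_i^\circ(t_i,\xi^k)$, the bias of $Z$ is $D_i^c$, and any model without $Z_i^k$ has bias at least $D_i^t$. The square root of the bias is 1-Lipschitz in the target.

For large $n$, every model containing $Z_i^k$ has at least $\sigma_i^2n/2$ cells. There are at most $2^{2k+1}$ such models, and $\mathbb P(|\chi^2_K/K-1|>\epsilon')\le2e^{-K\epsilon'^2/8}$ for $\epsilon'\in(0,1)$. By a union bound, with probability tending to one, all their noise terms are within a factor $1\pm\epsilon'$ of $|\Pi|/n$. Take $\epsilon'$ and $\delta$ small. ∎

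### A.3 Proof of Theorem 1

Clearly (3) implies (2), where in this subsection the numbers (1)–(3) refer to the statements of the theorem.

**Statement (2) implies statement (1).** For each $k$, take libraries for $\eta=1/k$. Choose a $1/k$-CVE with outcome within $1/k$ of $p$, at a sample size $n$ so large that $\delta_n\le1/k$ and $n^{-1}\log|\mathcal P_i^n|\le1/k$.

*The selected noise is asymptotically Gaussian.* Let $\nu_i$ be the conditional law of $(y_i,a_i)$ given $(s_i,\Pi_i)$, and let $\nu_i^y$ be its first marginal. Let $\lambda(\Pi)$ be the probability that $\Pi$ is selected.

The vector $z=(W_i(M)/\sqrt{\mu(M)})_{M\in\Pi}$ is standard normal. Conditional on $\Pi_i=\Pi$, its law has density at most $1/\lambda(\Pi)$ with respect to the standard normal. Its relative entropy is therefore at most $\log(1/\lambda(\Pi))$.

Talagrand's (1996) inequality states that the squared quadratic Wasserstein distance $\mathcal W_2^2$ from a law on $\mathbb R^d$ to the standard normal is at most twice the relative entropy. Restricting an optimal coupling to each coordinate gives
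$$\sum_{M\in\Pi}\mathcal W_2^2\big(\mathrm{Law}(z_M\mid\Pi_i=\Pi),N(0,1)\big)\le2\log(1/\lambda(\Pi)).$$
On cell $M$ we have $y_i=m_i+\tau_iz_M$ and $\mu(M)\tau_i^2=1/n$. Hence
$$\mathbb E\,\mathcal W_2^2\big(\nu_i^y,N(m_i,\tau_i^2)\big)\le\frac2n\sum_\Pi\lambda(\Pi)\log\frac1{\lambda(\Pi)}\le\frac{2\log|\mathcal P_i^n|}{n}\le\frac2k. \tag{5}$$

*The limiting device.* Let $\xi_k$ list the triples $(m_i,\tau_i,\nu_i)$ for all players and all types. It is a function of $(\omega,\Pi_1,\dots,\Pi_N)$, so it is independent of $(\theta,t)$. Given $(\theta,t,\xi_k)$, the pairs $(y_i,a_i)$ are independent with laws $\nu_i$.

The variables $x_i$ and $m_i$ are uniformly bounded. Inequality (4) bounds $\mathbb Ey_i^2$, and (5) then bounds $\mathbb E\tau_i^2$. Since every type has positive probability, the laws of $\xi_k$ are tight, with the weak topology on the $\nu_i$. Pass to a subsequence along which they converge to the law of some $\xi$.

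Products of measures are weakly continuous. So the law of $(\theta,t,m,\tau,y,a)$ converges to the one generated by $\xi$, whose outcome is $p$. Each remaining requirement passes to the limit:

- The bounded-Lipschitz distance between $\nu_i^y$ and $N(m_i,\tau_i^2)$ is a bounded continuous function of the device. By (5), its expectation vanishes.
- The best-reply regret, truncated at one, is bounded and continuous, and its expectation vanishes. This gives (BR).
- We have $\mathbb E[(x_i-m_i)\psi(m_i,\tau_i)]=0$ for every bounded continuous $\psi$. This gives (Cal).
- The left side of (4) is lower semicontinuous, and the right side converges. This gives (Val).

**Statement (1) implies statement (3).** Take a representation of $p$, with $\xi$ uniform on $[0,1]$, and let $x_i^\circ=\mathbb E[x_i\mid t_i,\xi]$. Subtracting $\|x_i-x_i^\circ\|^2$ from both sides of (Val) gives $\|y_i-x_i^\circ\|^2\le D_i^t$. In particular, $\mathbb E\tau_i^2<\infty$.

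Fix $\epsilon>0$. Choose a finite-valued function $c_i$ of $(m_i,\tau_i)$ and numbers $\hat\tau_i(c)>0$ such that
$$\|m_i-\mathbb E[m_i\mid c_i]\|^2+\|\tau_i-\hat\tau_i(c_i)\|^2\le\epsilon^2 .$$
By (Cal), $\mathbb E[m_i\mid c_i]=\mathbb E[x_i\mid c_i]$. Build the proxy libraries with $J\sigma_i^2\ge D_i^t$ for all $i$.

Let every ML agent always select $Z$. Let $z_i$ be the standardized noise in the cell containing $s_i$. Given $(\theta,t,\omega)$, the $z_i$ are independent standard normals. Player $i$ draws her action from $\nu_i(t_i,\xi^k)$, conditioned on its first coordinate being
$$y_i^\circ=m_i(t_i,\xi^k)+\tau_i(t_i,\xi^k)z_i .$$
The outcome is then exactly $p$, and the target is $x_i^\circ(t_i,\xi^k)$.

Her actual forecast $y_i$ satisfies $\|y_i-y_i^\circ\|\le\epsilon+o(1)$. Payoffs are uniformly Lipschitz in the forecast, so her expected regret is $O(\epsilon)+o(1)$.

Finally, $L_i(Z)$ converges in $L^1$ to the constant
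$$D_i^c+\sigma_i^2=\lim\|y_i-x_i^\circ\|^2\le\big(\sqrt{D_i^t}+\epsilon\big)^2 .$$
By Lemma 2, every other model has loss at least $D_i^t-\epsilon$ with probability tending to one. The expected excess loss is therefore $O(\epsilon)+o(1)$. Choose $\epsilon$ small relative to $\eta$. ∎

### A.4 Preliminaries for linear games

**Lemma 3.** *The minimum defining $\kappa(B)$ is attained. If $\kappa(B)>1/2$, there is a mean-zero, finitely supported random vector $v\in\mathbb Z^N$ with $\mathbb Ev_i^2<2\,\mathbb Ev_i(Bv)_i$ for every $i$.*

*Proof.* Suppose that a nonzero $w\ge0$ and a number $\rho$ satisfy $\sum_iw_iv_i(Bv)_i\le\rho\sum_iw_iv_i^2$ for all $v$. With $D=\operatorname{diag}(w)$, the matrix $2\rho D-DB-B^\top D$ is positive semidefinite. If $w_j=0$, its $j$th diagonal entry vanishes, and hence so does its $j$th column. Thus $w_ib_{ij}=0$ for all $i$. Irreducibility would then force $w=0$. So $w\gg0$. Applying this to a limit of normalized, nearly optimal weights proves attainment.

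Now consider the convex cone of vectors $(2(B\Sigma)_{ii}-\Sigma_{ii})_i$, where $\Sigma$ ranges over positive semidefinite matrices. If it missed the open positive orthant, separation would give $w$ as above with $\rho=1/2$, so that $\kappa(B)\le1/2$. Hence some $\Sigma=\sum_lv^l(v^l)^\top$ makes all coordinates positive. Approximate the $v^l$ by rational vectors, clear denominators, and draw $v$ uniformly from the vectors $\pm v^l$. ∎

Fix optimal weights. For random vectors, write $\langle g,h\rangle_w=\sum_iw_i\mathbb E[g_ih_i]$, so that
$$\langle g,Bg\rangle_w\le\kappa\|g\|_w^2. \tag{6}$$
Put $\bar\phi_i=\mathbb E[\phi_i\mid s_i]$ and $(\mathcal Bg)_i=\mathbb E[(Bg)_i\mid s_i]$.

In a CVE, $a_i=y_i=m_i+\varepsilon_i$, where $\varepsilon_i$ is the sampling error. The losses of two distinct models differ by a nonconstant polynomial in a Gaussian vector, so ties have probability zero. The selection probabilities are therefore continuous in the target.

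The loss (1) is invariant under $W_i\mapsto-W_i$. Hence $\varepsilon_i$ has mean zero given $(\theta,t,\omega,\Pi_i)$ and the other players' samples. If $\lambda_i$ denotes the selection probabilities, the mean forecasts $\bar a_i=\mathbb E[a_i\mid s_i]$ thus satisfy
$$\bar a=\Lambda(\bar\phi+\mathcal B\bar a),\qquad\Lambda_i=\sum_\Pi\lambda_i(\Pi)\,\Pi. \tag{7}$$
Conversely, a solution $(\lambda,\bar a)$ of (7) defines a CVE if $\lambda$ gives the selection probabilities at the target $\bar\phi+\mathcal B\bar a$.

**Lemma 4.** *If $\kappa<1$, the Bayesian Nash equilibrium is unique, a CVE exists at every $n$, and $\|a\|_w$ is bounded over all $n$ and all CVE.*

*Proof.* Let each $\Lambda_i$ be self-adjoint with $0\le\Lambda_i\le I$. If $g=\Lambda\mathcal Bg$, then $\|g\|_w^2\le\langle g,Bg\rangle_w$, so $g=0$ by (6). Taking $\Lambda=I$ gives uniqueness of Nash equilibrium. Existence follows because the equilibrium conditions on functions of types form a finite square linear system.

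The operator $\Lambda$ in (7) has finite rank, so (7) has a unique solution, which is continuous in $\lambda$. Brouwer's theorem, applied to the map from $\lambda$ to the induced selection probabilities, gives a CVE.

Calibration and (6) give
$$\|m\|_w^2=\langle m,\phi+Bm\rangle_w\le\|m\|_w\|\phi\|_w+\kappa\|m\|_w^2 .$$
Thus $m$ and the targets are bounded in $L^2$. Finally, $\|\varepsilon_i\|^2\le\mathbb EL_i(\Pi_i)\le\|\bar x_i\|^2+|\Pi|/n$ for any fixed $\Pi\in\mathcal P_i^1$. ∎

**Lemma 5.** *Fix finite-valued variables $c_i(t_i,\xi)$. Suppose that the system $a_i=\mathbb E[\phi_i+(Ba)_i\mid c_i]$ has a unique solution $a^\circ$, and let $x_i^\circ=\mathbb E[\phi_i+(Ba^\circ)_i\mid t_i,\xi]$. Suppose that*
$$D_i^c+\sigma_i^2<\min\{D_i^t,J\sigma_i^2\}\quad\text{for all }i. \tag{8}$$
*Then the proxy libraries admit a CVE for all large $n$, with $\|\bar a_i-a_i^\circ(c_i^k)\|\to0$. Whenever $D_i^c<D_i^t$ for all $i$, condition (8) can be met by taking $\hat\tau_i$ small and $J$ large.*

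*Proof.* Let $H$ be the space of square-integrable profiles $(g_i(s_i))_i$ that do not depend on $\zeta^k$. Both $\mathcal B$ and every model in the library preserve $H$. On $H$, player $i$'s model $Z$ acts as $Q_i=\mathbb E[\,\cdot\mid c_i^k]$.

The equation $(I-Q\mathcal B)g=h$ is equivalent to $(I-Q\mathcal B)(g-h)=Q\mathcal Bh$ with $g-h$ in the range of $Q$. This finite system is invertible and is the same for every $k$. So $I-Q\mathcal B$ has an inverse on $H$ that is bounded uniformly in $k$.

Restrict $\lambda$ to the compact convex set where $\lambda_i(Z)\ge1-\epsilon$ for all $i$. There, $\|\Lambda_i-Q_i\|\le2\epsilon$ on $H$. For small $\epsilon$, (7) has a unique solution in $H$. It is continuous in $\lambda$ and within $O(\epsilon)$ of $a^\circ$, uniformly in $k$.

Fix such an $\epsilon$, small enough for Lemma 2 and (8) to apply. Then $Z$ is selected with probability tending to one, uniformly over this set of $\lambda$. For large $n$, Brouwer's theorem gives a CVE in the set. In these equilibria $\lambda_i(Z)\to1$, so $\bar a\to a^\circ$. ∎

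### A.5 Proof of Theorem 2

**The bound in (a).** Let $e=a-a^*$. Then
$$x_i-a_i^*=[\phi_i+(Ba^*)_i-a_i^*]+(Be)_i ,$$
and the bracket has mean zero given $s_i$ and player $i$'s sample. Apply (3) with $g=a_i^*$ and the model that attains $r_i(n)$. Subtracting $\mathbb E(a_i^*-x_i)^2$ from both sides gives
$$\mathbb Ee_i^2-2\,\mathbb Ee_i(Be)_i\le r_i^2+2r_i\|(Be)_i\| .$$
Sum with the weights $w_i$ and use (6):
$$(1-2\kappa)\|e\|_w^2\le\|r\|_w^2+2\|B\|_w\|r\|_w\|e\|_w .$$
Here $\|B\|_w$ is the operator norm. For $\kappa<1/2$, this gives $\|e\|_w^2\le C\|r\|_w^2$.

**Convergence in (a).** Let $\kappa\le1/2$. Existence follows from Lemma 4. Write
$$a=a^*+h+\tilde m+\varepsilon,\qquad h_i=\mathbb E[m_i\mid t_i]-a_i^*,\qquad\tilde m_i=m_i-\mathbb E[m_i\mid t_i].$$
Put $\hat h_i=\mathbb E[(Bh)_i\mid t_i]$.

Each $\tilde m_i$ is orthogonal to all functions of $(\theta,t)$. Each $\varepsilon_i$ is orthogonal to those functions, to every $\tilde m_j$, and to $\varepsilon_j$ for $j\ne i$. Since $b_{ii}=0$,
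$$\mathbb E(a_i-x_i)^2-\mathbb E\big(x_i-\mathbb E[x_i\mid t_i]\big)^2=\|h_i-\hat h_i\|^2+\|\varepsilon_i\|^2+\|\tilde m_i\|^2-2\,\mathbb E\tilde m_i(B\tilde m)_i .$$
By (4) and Lemma 4, the left side is at most $o(1)$. Summing with weights gives
$$\|h-\hat h\|_w^2+\|\varepsilon\|_w^2+(1-2\kappa)\|\tilde m\|_w^2\le o(1).$$
So $\varepsilon\to0$ and $h-\hat h\to0$. Since $(1-\kappa)\|h\|_w^2\le\langle h,h-\hat h\rangle_w$, also $h\to0$. Finally, calibration gives
$$0=\langle m,x-m\rangle_w=\langle a^*+h,\hat h-h\rangle_w+\langle\tilde m,B\tilde m-\tilde m\rangle_w\le o(1)-(1-\kappa)\|\tilde m\|_w^2 .$$
Hence $\tilde m\to0$ as well.

**Part (b).** Take $v$ from Lemma 3, realized as a function of $\xi$. Let $\theta$ be uniform on $\{-L,\dots,L\}^N$ and commonly observed, and let $\phi=(I-B)\theta$. Then $a^*=\theta$. Set $c_i=\theta_i+v_i$.

Outside an event of probability $O(1/L)$, the conditional law of $v$ given $c_i$ equals its prior. Because $v$ has finite support, every mean-zero function $f$ of $v$ satisfies
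$$\|\mathbb E[f\mid c_i]\|\le\epsilon_L\|f\|,\qquad\epsilon_L=O(L^{-1/2}).$$
Taking adjoints, $\|\mathbb E[g\mid v]\|\le\epsilon_L\|g\|$ for every mean-zero function $g$ of $c_j$. For $i\ne j$, the variables $c_i$ and $c_j$ are independent given $v$. Therefore $\|\mathbb E[g\mid c_i]\|\le\epsilon_L^2\|g\|$.

Consider the operator $a\mapsto(a_i-\mathbb E[(Ba)_i\mid c_i])_i$ on profiles $(a_i(c_i))_i$. It acts as $I-B$ on constants. It preserves mean-zero profiles, and on them it is within $O(\epsilon_L^2)$ of the identity. For large $L$ it is thus invertible, with a uniformly bounded inverse, and the system in Lemma 5 has a unique solution $a^\circ$.

The operator maps $a^\circ-c$ to $(\mathbb E[(Bv-v)_i\mid c_i])_i$, which has norm $O(\epsilon_L)$. Hence, in $L^2$,
$$a^\circ=\theta+v+O(\epsilon_L),\qquad x^\circ=\theta+Bv+O(\epsilon_L).$$
As $L\to\infty$,
$$D_i^t-D_i^c\to\mathbb E(Bv)_i^2-\mathbb E(Bv-v)_i^2=2\,\mathbb Ev_i(Bv)_i-\mathbb Ev_i^2>0 ,$$
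and $\|a_i^\circ-\theta_i\|^2\to\mathbb Ev_i^2>0$. Fix a large $L$ and apply Lemma 5. The claim follows from $\mathbb E(a_i-\theta_i)^2\ge\|\bar a_i-\theta_i\|^2$. ∎

### A.6 Proof of Proposition 1

Let $S=\frac12\sum_i\mathbb Em_i^2$ and $\bar\rho=\frac12\sum_i\mathbb E[\theta m_i]$, so that $R=1-\beta+\beta\bar\rho$. Calibration gives
$$S=(1-\beta)\bar\rho+\beta\,\mathbb E[m_1m_2]\le(1-\beta)\bar\rho+\beta S ,$$
so $S\le\bar\rho$.

Next, $\mathbb E(a_i-x_i)^2=\mathbb Ex_i^2-\mathbb Em_i^2+\mathbb E\varepsilon_i^2$. By (4) and Lemma 4, $\mathbb Em_i^2\ge(\mathbb E[\theta x_i])^2-o(1)$, and so $S\ge R^2-o(1)$. Every limit point therefore satisfies $R\ge1-\beta+\beta R^2$. This is equivalent to $(1-\beta)/\beta\le R\le1$.

For attainment, let $c_1=c_2=c$ be a sign that agrees with $\theta$ with probability $(1+\rho)/2$. Then $a_i^\circ=\rho c$, and
$$D_i^c=(1-\beta)^2(1-\rho^2),\qquad D_i^t=\beta^2\rho^2(1-\rho^2).$$
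Lemma 5 applies whenever $(1-\beta)/\beta<\rho<1$. It gives $R\to1-\beta+\beta\rho^2$, which covers the open interval. The illustrative example is the case $\beta=0.9$, $\rho=1/2$, $\sigma_i^2=0.02$, $J=2$ and $U_i^0=\theta$. ∎

### A.7 Proof of Theorem 3

Existence follows from Lemma 4. Put $q_0=2(1-\beta+\beta/N)$. By the assumption on $c$, we can choose $\gamma>0$ and then an integer $J\ge2$ with
$$q_0+\frac{\gamma}{1-\beta}<1-\beta+\beta c,\qquad(J-1)\gamma>1+\frac1{(1-\beta)^2}. \tag{9}$$

**The variables.** Enumerate all base-$J$ digits of the covariates. We build the players' lists in stages. Stage $k$ begins by appending the $k$th digit to every list. Call all variables listed so far *old*.

The construction maintains three properties. Every old variable takes at least $J$ values. There is a finite bound $K$ on the number of cells that old variables generate. And there is an event of probability $\pi>0$, determined by the covariates used so far, on which no old variable reveals $\theta$.

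Choose $L\ge(k+1)N$ so large that
$$N/L<c,\qquad K\gamma N/L<(1-\beta)^2\pi/2. \tag{10}$$
Take an unused covariate $u$. For a sample size $n$ to be fixed later, and each level $\ell\in\{1,\dots,L-1\}$, define a *new* variable
$$Y^\ell=\begin{cases}\theta&\text{if }u>\ell/L,\\ \text{a uniform label with }\lceil\gamma n\ell/L\rceil\text{ values}&\text{if }u\le\ell/L.\end{cases}$$
Labels are distinct from $\pm1$, and each is generated from its own unused covariate. Append $Y^\ell$ to the list of the player $i$ with $i\equiv\ell\pmod N$.

We claim that for all large $n$, when all subsets of the listed variables are allowed, every CVE has a player with $\mathbb E[\theta a_i]\le c$.

Given the claim, fix such an $n=n_k>n_{k-1}$. Take it large enough that every label has at least $J$ values and that $n_k$ exceeds $k$ times the length of each list. The three properties persist, since no new variable reveals $\theta$ when $u\le1/L$. Use these lists for $n_k\le n<n_{k+1}$, and the empty list for $n<n_1$.

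The digits generate $\omega$, and each player has a stage-$k$ variable that reveals $\theta$ with probability at least $1-1/(k+1)$. So these are variable-selection libraries, and it remains to prove the claim.

**Reduction to a limit problem.** Every cell of every model has the form $\{\theta\}\times C$ or $\{-1,1\}\times C$, where $C$ is an event about $\omega$. A model maps the function $\theta q(\omega)$ to $\theta\,\mathbb E[q\mid C]$ on cells of the first kind, and to zero on cells of the second kind. If $q$ does not depend on the new labels, neither does its image, and the image does not depend on $n$.

Equation (7) is a contraction with modulus $\beta$. Its solution therefore has the form
$$\bar a_i=\theta h_i,\qquad0\le h_i\le1,\qquad\bar x_i=\theta q_i,\qquad q_i=1-\beta+\beta h_{i-1}.$$
Here $h_i$ is a function of $u$ and of the old covariates $o$, and it lies in a finite-dimensional space that does not depend on $n$. Note that $\mathbb E[\theta a_i]=\mathbb Eh_i$.

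As $n\to\infty$, the noise term of each model converges in probability to a *cost*:

- $0$ for a model $S$ generated by old variables;
- $|S|\gamma\ell/L$ for $S$ joined with $Y^\ell$, where $|S|=1$ if no old variable is included and $|S|\ge J$ otherwise;
- $\infty$ for a model with two or more new variables.

Suppose that the claim fails along a subsequence. Pass to limits of the selection probabilities and of the $h_i$. In the limit, (7) holds and $\mathbb Eh_i\ge c$ for all $i$. Moreover, every *used* model, meaning one with positive limiting probability, minimizes bias plus cost. We derive a contradiction in three steps.

**Step 1: every used model contains a new variable.** Take a model $S$ generated by old variables, and join it with the player's lowest new variable, whose level is $\ell\le N$. Consider the event on which no old variable reveals $\theta$ and $u>\ell/L$. It has probability at least $\pi/2$. On this event $S$ forecasts zero, while the joined model forecasts at least $1-\beta$ in absolute value.

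For nested models, the reduction in bias equals the squared distance between their forecasts. The bias thus falls by at least $(1-\beta)^2\pi/2$. By (10), this exceeds the added cost, so $S$ is not used.

**Step 2: no used model contains an old variable.** Suppose otherwise. Let $\alpha$ be the largest threshold $\ell/L$ among used models that join $Y^\ell$ with old variables. Define
$$\Delta=\max_i\ \sup_{u>\alpha}\ \sup_{o,o'}|h_i(o,u)-h_i(o',u)| .$$

A model without old variables gives a forecast that does not depend on $o$. Consider a used joined model with threshold $\alpha'\le\alpha$. At $u>\alpha$, it averages $q_i$ over a set $C\times(\alpha',1]$, where $C$ is an event about $o$. Two such averages differ by at most
$$\beta\Big(\frac{\alpha-\alpha'}{1-\alpha'}+\Delta\Big)\le\beta(\alpha+\Delta).$$
By (7), $\Delta\le\beta(\alpha+\Delta)$. Hence $\Delta\le\alpha/(1-\beta)$.

Now compare a used joined model with threshold $\alpha$ to the model that keeps only its new variable. Their forecasts differ by at most $1$ when $u\le\alpha$, and by at most $\Delta$ when $u>\alpha$. The old variables therefore reduce the bias by at most
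$$\alpha+\Delta^2\le\alpha\big(1+(1-\beta)^{-2}\big).$$
They raise the cost by at least $(J-1)\gamma\alpha$. By (9), the joined model is not optimal, a contradiction.

**Step 3: unraveling.** Every used model is now a single new variable, so each $q_i$ depends only on $u$. Let $\ell$ be the lowest level used by anyone, and let $i$ be the player who uses it. If $\ell+N\ge L$, then $\mathbb Eh_i\le N/L<c$, a contradiction. So level $\ell+N$ is available to player $i$.

Player $i-1$ uses only levels that are at least $\ell$ and congruent to $\ell-1$. These are at least $\ell+N-1$. Thus $q_i=1-\beta$ for $u\le(\ell+N-1)/L$. Since $q_i\le1$, the average of $q_i$ over $(\ell/L,(\ell+N)/L]$ is at most $q_0/2$.

Let $\bar q\ge1-\beta$ be the average of $q_i$ over $(\ell/L,1]$. Model $Y^\ell$ forecasts $\theta\bar q$ above its threshold and zero below it. Model $Y^{\ell+N}$ has no more bias than the same rule with the higher threshold. Switching to it therefore lowers the bias by at least
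$$\int_{\ell/L}^{(\ell+N)/L}\big[(q_i-\bar q)^2-q_i^2\big]\,du\ge\frac NL\,\bar q(\bar q-q_0),$$
and raises the cost by $\gamma N/L$. Optimality of $Y^\ell$ requires $\bar q(\bar q-q_0)\le\gamma$. By (9),
$$1-\beta+\beta\,\mathbb Eh_{i-1}=\mathbb Eq_i\le\bar q\le q_0+\frac\gamma{1-\beta}<1-\beta+\beta c .$$
So $\mathbb Eh_{i-1}<c$, which is the required contradiction.

If $N>2\beta/(2\beta-1)$, we can take $c<1$. At each $n_k$, every CVE then has a player with $\mathbb E(a_i-\theta)^2\ge(1-c)^2$. ∎

### A.8 Proof of Proposition 2

Let $\hat y_\Pi$ be the fitted forecast of model $\Pi$. The stacked forecast is the $L^2$ projection of $\bar x_i$ onto the convex hull of the $\hat y_\Pi$.

**Existence.** Fix $n$. The map $F$ from mean forecasts $\bar a$ to the induced mean forecasts is continuous and has finite-dimensional range. It has the form $F(\bar a)=\Lambda(\bar\phi+\mathcal B\bar a)+\psi$. Here each $\Lambda_i$ is an average of models, and the noise contribution $\psi$ is bounded uniformly in $\bar a$.

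By the proof of Lemma 4, $I-\rho\Lambda\mathcal B$ is invertible for every $\rho\in[0,1]$. By compactness, the inverses are uniformly bounded. The solutions of $\bar a=\rho F(\bar a)$ are therefore bounded, and Schaefer's fixed-point theorem gives an equilibrium.

**Convergence.** The projection property gives
$$\mathbb E[(x_i-a_i)(\hat y_\Pi-a_i)]\le0\qquad\text{for all }\Pi\in\mathcal P_i^n. \tag{11}$$
Suppose that $\|a^n-a^*\|_w$ stays away from zero along a subsequence. Multiply actions, outcomes, forecasts and $\phi$ by the bounded factor $\rho_n=1/\|a^n-a^*\|_w$. The rescaled variables are bounded in $L^2$.

Pass to a subsequence along which $\rho_n\to\rho$ and the mean forecasts converge weakly to some $g$. The targets then converge weakly to $\chi=\rho\bar\phi+\mathcal Bg$. For each fixed model, $\hat y_\Pi\to\Pi\chi_i$ in $L^2$. By (11) and the first condition in Definition 1,
$$\limsup_n\ \langle x^n-a^n,\chi-a^n\rangle_w\le0 .$$

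Write $a^n=g+z^n$. Then $\mathbb E[z_i^nf]\to0$ for every fixed square-integrable $f(\theta,t,\omega)$. So the inner product above equals
$$\|\chi-g\|_w^2+\langle z^n-Bz^n,z^n\rangle_w+o(1)\ \ge\ \|\chi-g\|_w^2+(1-\kappa)\|z^n\|_w^2+o(1).$$
Hence $z^n\to0$ and $g=\rho\bar\phi+\mathcal Bg$. By Lemma 4, $g=\rho a^*$. This contradicts the normalization $\|a^n-\rho_na^*\|_w=1$. ∎

## References

Barker, G. P., A. Berman and R. J. Plemmons (1978). Positive diagonal solutions to the Lyapunov equations. *Linear and Multilinear Algebra* 5.

Branch, W. A. and G. W. Evans (2006). Intrinsic heterogeneity in expectation formation. *Journal of Economic Theory* 127.

Branch, W. A. and G. W. Evans (2007). Model uncertainty and endogenous volatility. *Review of Economic Dynamics* 10.

Breiman, L. (1996). Stacked regressions. *Machine Learning* 24.

Cho, I.-K. and K. Kasa (2017). Gresham's law of model averaging. *American Economic Review* 107.

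Danenberg, T. and R. Spiegler (2025). A representative-sampling model of stochastic choice.

Ellis, A., M. Piccione and S. Zhang (2026). Equilibrium information aggregation under machine learning. arXiv:2607.13670.

Evans, G. W., S. Honkapohja, T. J. Sargent and N. Williams (2013). Bayesian model averaging, learning, and model selection. In *Macroeconomics at the Service of Public Policy*, Oxford University Press.

Foster, D. P. and S. Hart (2023). "Calibeating": beating forecasters at their own game. *Theoretical Economics* 18.

Foster, D. P. and R. V. Vohra (1997). Calibrated learning and correlated equilibrium. *Games and Economic Behavior* 21.

Jehiel, P. (2005). Analogy-based expectation equilibrium. *Journal of Economic Theory* 123.

Jehiel, P. and G. Weber (2025). Endogenous clustering and analogy-based expectation equilibrium. *Review of Economic Studies*, doi:10.1093/restud/rdaf054.

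Moulin, H. and J.-P. Vial (1978). Strategically zero-sum games. *International Journal of Game Theory* 7.

Rosen, J. B. (1965). Existence and uniqueness of equilibrium points for concave N-person games. *Econometrica* 33.

Rubinstein, A. (1989). The electronic mail game. *American Economic Review* 79.

Spiegler, R. (2026). Machine-learning to trust. arXiv:2507.10363.

Spiegler, R. and S. Waizmann (2026). Cross-validation equilibrium. arXiv:2606.12571.

Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. *Geometric and Functional Analysis* 6.
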